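\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}(M,\hat g)}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}

\begin{document}

\title{A short proof of the comparison theorems for fractional GJMS operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Zhou recently proved two sharp inequalities for the fractional Yamabe constants of the conformal infinity of a Poincar\'e-Einstein manifold. They bound $Y_{2\gamma}$ by $Y_1$ when $\gamma\in(1/2,1)$ and by $Y_2$ when $\gamma\in(1,2)$, with equality only for hyperbolic space. We derive both inequalities and both rigidity statements from a single application of Green's formula. The test function is an explicit integral, from which the required signs can be read off.
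\end{abstract}

\maketitle

\section{Introduction}

Let $\overline X^{n+1}$, $n\ge 3$, be a compact connected manifold with interior $X$ and boundary $M$. A metric $g_+$ on $X$ is \emph{Poincar\'e-Einstein} if $Ric_{g_+}=-ng_+$ and $\rho^2g_+$ extends to a smooth metric on $\overline X$, where $\rho$ is a defining function of $M$. The induced conformal manifold $(M,[\hat g])$ is the \emph{conformal infinity}. Each representative $\hat g$ singles out a geodesic defining function $r$, for which $g_+=r^{-2}(dr^2+g_r)$ near $M$ and $g_0=\hat g$. We write $\Delta_+$ for the Laplacian of $g_+$, $\lambda_1(-\Delta_+)$ for the bottom of its spectrum, and $\hat J=R_{\hat g}/(2(n-1))$.

Let $s>\frac n2$ and $s(n-s)<\lambda_1(-\Delta_+)$. By \cite{MM,GZ}, for each $\phi\in C^\infty(M)$ the Poisson problem
\begin{equation}\label{poisson}
\Delta_+w+s(n-s)w=0,\qquad r^{s-n}w|_M=\phi
\end{equation}
has exactly one solution. If $s=\frac n2+\gamma$ with $\gamma\in(0,\frac n2)\setminus\mathbb N$, then $w=r^{n-s}F+r^sG$ with $F,G\in C^\infty(\overline X)$. (When $2\gamma$ is an odd integer, $F$ is taken to have no $r^{2\gamma}$ term.) The \emph{fractional GJMS operator} and the \emph{fractional $Q$-curvature} of $\hat g$ are
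\[
P_{2\gamma}\phi=d_\gamma\,G|_M,\qquad Q_{2\gamma}=\frac{2}{n-2\gamma}P_{2\gamma}1,\qquad\text{where}\quad d_\gamma=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)} .
\]
The operator $P_{2\gamma}$ is self-adjoint and conformally covariant. For $\gamma=1$ one takes the conformal Laplacian, so that $Q_2=\hat J$. The \emph{fractional Yamabe constant} is
\[
Y_{2\gamma}(M,[\hat g])=\inf_{0<\phi\in C^\infty(M)}\frac{\int_M\phi P_{2\gamma}\phi\,dv_{\hat g}}{\big(\int_M\phi^{\frac{2n}{n-2\gamma}}dv_{\hat g}\big)^{\frac{n-2\gamma}{n}}}.
\]
For the hyperbolic space $\Hn$, whose conformal infinity is the round sphere, one has \cite{Be}
\begin{equation}\label{sphere}
Q^{\mathbb S}_{2\gamma}=\frac{2}{n-2\gamma}\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)},\qquad
Y_{2\gamma}(\Sn,[g_{\mathbb S}])=\frac{n-2\gamma}{2}\,Q^{\mathbb S}_{2\gamma}\,|\Sn|^{\frac{2\gamma}{n}}.
\end{equation}
In particular $Q_1^{\mathbb S}=1$ and $Q_2^{\mathbb S}=\frac n2$.

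The first sharp comparison within this family was between $Y_1$ and $Y_2$. It was obtained by Chen, Lai and Wang \cite{CLW}, building on an argument of Gursky and Han \cite{GH}; see also \cite{Ra,WZ1,WW}. Zhou \cite[Theorems 1.2 and 1.3]{Z2} then treated non-integer orders in the following two theorems.

\begin{theorem}[\cite{Z2}]\label{thm1}
Let $(X^{n+1},g_+)$, $n\ge3$, be Poincar\'e-Einstein with $\lambda_1(-\Delta_+)>\frac{n^2-1}{4}$. If $Y_1(M,[\hat g])$ is nonnegative and is attained by a smooth representative, then for every $\gamma\in(\frac12,1)$
\[
\frac{Y_{2\gamma}(M,[\hat g])}{Y_{2\gamma}(\Sn,[g_{\mathbb S}])}\le\left(\frac{Y_1(M,[\hat g])}{Y_1(\Sn,[g_{\mathbb S}])}\right)^{2\gamma}.
\]
Equality occurs exactly when $(X,g_+)$ is isometric to $\Hn$.
\end{theorem}

\begin{theorem}[\cite{Z2}]\label{thm2}
Let $(X^{n+1},g_+)$, $n\ge3$, be Poincar\'e-Einstein with $Y_2(M,[\hat g])\ge0$. Then for every $\gamma\in(1,\min\{\frac n2,2\})$
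\[
\frac{Y_{2\gamma}(M,[\hat g])}{Y_{2\gamma}(\Sn,[g_{\mathbb S}])}\le\left(\frac{Y_2(M,[\hat g])}{Y_2(\Sn,[g_{\mathbb S}])}\right)^{\gamma}.
\]
Equality occurs exactly when $(X,g_+)$ is isometric to $\Hn$.
\end{theorem}

The purpose of this note is to give one short proof of both theorems. For $\Hn$ both sides of each inequality equal $1$, so the task is to prove the inequalities and to show that equality forces $X=\Hn$.

We keep two ingredients of \cite{Z2}. One is the idea of transplanting the radial solution of \eqref{poisson} from $\Hn$ to $X$ by means of an auxiliary function; in \cite{WZ2} this was done with the distance function. The other is a gradient estimate for the auxiliary function. It is due to Lee \cite{Le} in the setting of Theorem \ref{thm2} and is \cite[Lemma 3.1]{Z2} in that of Theorem \ref{thm1} (see also \cite{Z1}). We reprove both estimates from one Bochner identity.

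The proof in \cite{Z2} uses two model functions, and determines a sign for each by a contradiction argument on the zeros and critical points of an associated function. It treats vanishing Yamabe constants separately, using results of Case and Chang \cite{CC} in one case. It also needs two different rigidity arguments, one of them on a smooth metric measure space. We replace these steps as follows.
\begin{itemize}
\item In both theorems we use an auxiliary function $V$ that imitates $k\cosh t$, where $t$ is the distance to a point of $\Hn$ and $k\ge0$. One model function then covers both theorems, and the zero case is the value $k=0$.
\item We write the model function as an Euler integral. The two signs are then visible in the integrand.
\item Green's formula expresses $\int_M(k^{2\gamma}Q^{\mathbb S}_{2\gamma}-Q_{2\gamma})$ as the integral of $V^2-k^2-|\nabla V|^2\ge0$ against a positive weight. This gives the inequality and the rigidity together.
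\end{itemize}

Besides \eqref{sphere}, the solution of the Yamabe problem, and two classical consequences of $Y_2\ge0$ recalled in Section \ref{sec.y2}, we use only the standard boundary expansions of solutions of \eqref{poisson}, see \cite{GZ,Le,CC}. Let $w_s$ be the solution with $\phi=1$. For $s=\frac n2+\gamma$ with $\gamma\in(0,\min\{\frac n2,2\})\setminus\{1\}$, and $a=n-s$,
\begin{equation}\label{expw}
w_s=r^{a}\Big(1+\frac{a\hat J}{4(1-\gamma)}r^2+O(r^4)\Big)+r^{s}\Big(\frac{a}{d_\gamma}Q_{2\gamma}+O(r^2)\Big),
\end{equation}
while for $s=n+1$
\begin{equation}\label{expV}
w_{n+1}=\frac1r+\frac{\hat J}{2n}\,r+O(r^3).
\end{equation}
Here and below, remainder estimates are understood to persist after one application of $r\partial_r$ or of a derivative along $M$. Gradients, Hessians and norms refer to $g_+$.

Section \ref{sec.model} introduces the model function, and Section \ref{sec.green} proves the integral identity and its consequences. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec.y1} and \ref{sec.y2}.

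\section{Hyperbolic Space $\Hn$}\label{sec.model}

From now on $\gamma$ lies in the range of one of the two theorems, and
\[
s=\frac n2+\gamma,\qquad a=\frac n2-\gamma>0,\qquad
\mu=\begin{cases}\frac{n+1}{2}&\text{if }\gamma<1,\\[2pt] 0&\text{if }\gamma>1.\end{cases}
\]
For $k\ge0$ define a smooth function of $v\in(-k,\infty)$ by
\begin{equation}\label{deff}
f(v)=f_k(v)=c\int_k^\infty\frac{(x^2-k^2)^{\gamma-\frac12}}{(x+v)^{s}}\,dx ,
\end{equation}
where $c>0$ is fixed by $f_0(1)=1$. This is a classical Euler integral for a hypergeometric function, but we check directly all that we need. Rescaling $x$ gives
\[
f_0(v)=v^{-a},\qquad f_k(v)=k^{-a}f_1(v/k)\quad(k>0).
\]
Since $(x^2-k^2)^{\gamma-\frac12}\le x^{2\gamma-1}$, we have $|f^{(j)}(v)|\le|f_0^{(j)}(v)|=C_jv^{-a-j}$ for $v>0$ and $j\geq0$.

\begin{lemma}\label{lem.model}
The function $f$ solves
\begin{equation}\label{ode}
(v^2-k^2)f''+(n+1)vf'+as f=0,
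\end{equation}
and as $r\to0$
\begin{equation}\label{expf}
f\Big(\frac1r+\frac{k^2r}{4}\Big)=r^a\Big(1+\frac{a}{4(1-\gamma)}\frac{nk^2}{2}\,r^2\Big)+\frac{a}{d_\gamma}k^{2\gamma}Q^{\mathbb S}_{2\gamma}\,r^s+o(r^s).
\end{equation}
\end{lemma}

\begin{proof}
The operator in \eqref{ode} sends $(x+v)^{-s}$ to $s(x+v)^{-s-2}$ times
\[
(s+1)(v^2-k^2)-(n+1)v(x+v)+a(x+v)^2=(s+1)(x^2-k^2)-(2\gamma+1)x(x+v).
\]
It therefore sends the integrand of \eqref{deff} to $-s\,\partial_x\big[(x^2-k^2)^{\gamma+\frac12}(x+v)^{-s-1}\big]$. The bracket vanishes at $x=k$ and at $x=\infty$, which proves \eqref{ode}.

On $\Hn$, with metric $dt^2+\sinh^2t\,g_{\mathbb S}$, the geodesic defining function of $g_{\mathbb S}$ is $r=2e^{-t}$. The function $\cosh t=\frac1r+\frac r4$ satisfies $|\nabla\cosh t|^2=\cosh^2t-1$ and $\Delta_+\cosh t=(n+1)\cosh t$. So by \eqref{ode}, $f_1(\cosh t)$ is a smooth radial solution of $\Delta_+w+asw=0$. Moreover $v^af_1(v)=f_{1/v}(1)\to1$ as $v\to\infty$ by dominated convergence. Hence $f_1(\cosh t)$ is the function $w_s$ of $\Hn$, and \eqref{expf} for $k=1$ follows from \eqref{expw} with $\hat J=\frac n2$. The case $k>0$ follows on replacing $r$ by $kr$, and the case $k=0$ is trivial.
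\end{proof}

\begin{lemma}\label{lem.sign}
For all $v>-k$,
\[
\Theta(v):=d_\gamma\Big(f''(v)+\frac{\mu}{v+k}f'(v)\Big)>0.
\]
\end{lemma}

\begin{proof}
If $1<\gamma<2$, then $d_\gamma>0$ and $\mu=0$, and $f''>0$ by \eqref{deff}.

If $\frac12<\gamma<1$, then $d_\gamma<0$. Differentiating \eqref{deff} and substituting $x=k+(v+k)y$ gives
\[
(v+k)^{\frac{n+1}{2}}f'(v)=-cs\int_0^\infty\frac{y^{\gamma-\frac12}\big((v+k)y+2k\big)^{\gamma-\frac12}}{(1+y)^{s+1}}\,dy .
\]
The right side has negative derivative in $v$ because $\gamma>\frac12$. Thus $f''+\frac{n+1}{2(v+k)}f'<0$.
\end{proof}

\section{An Integral Identity}\label{sec.green}

Let $(X,g_+)$ be a Poincar\'e-Einstein manifold. We first note that $w_\sigma>0$ whenever $\sigma>\frac n2$ and $\sigma(n-\sigma)<\lambda_1(-\Delta_+)$. Indeed, $w_\sigma$ is positive near $M$, so its negative part has compact support. If that part were nonzero, its Rayleigh quotient would be $\sigma(n-\sigma)<\lambda_1(-\Delta_+)$. So $w_\sigma\ge0$, and the strong maximum principle gives $w_\sigma>0$.

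Given a constant $k\ge0$ and a function $V\in C^\infty(X)$, put
\[
D=V^2-k^2-|\nabla V|^2 .
\]
This quantity vanishes for $V=k\cosh t$ on $\Hn$.

\begin{lemma}\label{lem.bochner}
If $\Delta_+V=(n+1)(V-h)$, then
\begin{equation}\label{bochner}
\tfrac12\Delta_+D=h\,\Delta_+V+(n+1)\langle\nabla V,\nabla h\rangle-\big|\nabla^2V-(V-h)g_+\big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac12\Delta_+V^2=V\Delta_+V+|\nabla V|^2$. Bochner's formula and $Ric_{g_+}=-ng_+$ give
\[
\tfrac12\Delta_+|\nabla V|^2=|\nabla^2V|^2+|\nabla V|^2-(n+1)\langle\nabla V,\nabla h\rangle .
\]
Subtract, and use $|\nabla^2V|^2=|\nabla^2V-(V-h)g_+|^2+(V-h)\Delta_+V$.
\end{proof}

\begin{proposition}\label{prop}
Assume $\lambda_1(-\Delta_+)>\frac{n^2}{4}-\gamma^2$. Fix a representative $\hat g$ and a constant $k\ge0$, with $\hat J=\frac n2k^2$ in case $\gamma>1$. Suppose that $V>-k$ is a smooth function on $X$ such that
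\begin{equation}\label{hyp}
\Delta_+V=(n+1)V-\frac{\mu D}{V+k},\qquad V=\frac1r+\frac{k^2r}{4}+o(r^{2\gamma-1}),\qquad D\ge0 .
\end{equation}
Then
\begin{equation}\label{identity}
\gamma(n-2\gamma)\int_M\big(k^{2\gamma}Q^{\mathbb S}_{2\gamma}-Q_{2\gamma}\big)\,dv_{\hat g}=\int_X w_s\,\Theta(V)\,D\,dv_{g_+}.
\end{equation}
Consequently
\begin{equation}\label{bound}
\frac{Y_{2\gamma}(M,[\hat g])}{Y_{2\gamma}(\Sn,[g_{\mathbb S}])}\le k^{2\gamma}\left(\frac{\Vol}{|\Sn|}\right)^{\frac{2\gamma}{n}},
\end{equation}
and equality in \eqref{bound} implies that $(X,g_+)$ is isometric to $\Hn$.
\end{proposition}

\begin{proof}
Let $u=f(V)$ and $w=w_s$. By the chain rule, \eqref{hyp} and \eqref{ode},
\begin{equation}\label{Lu}
\Delta_+u+asu=(V^2-k^2-D)f''+\Big((n+1)V-\frac{\mu D}{V+k}\Big)f'+asf=-\frac{\Theta(V)D}{d_\gamma}.
\end{equation}
Since $f^{(j)}(v)=O(v^{-a-j})$, the mean value theorem gives $u=f(\frac1r+\frac{k^2r}{4})+o(r^s)$. Now compare \eqref{expf} with \eqref{expw}. The terms of order $r^{a+2}$ are $o(r^s)$ if $\gamma<1$, and they agree if $\gamma>1$. Hence
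\begin{equation}\label{diff}
u-w=\beta r^s+o(r^s),\qquad \beta=\frac{a}{d_\gamma}\big(k^{2\gamma}Q^{\mathbb S}_{2\gamma}-Q_{2\gamma}\big).
\end{equation}
Apply Green's formula to $w$ and $u-w$ on the compact region bounded by $\{r=\varepsilon\}$. The outer unit normal is $\nu=-r\partial_r$, the area element is $r^{-n}(1+o(1))\,dv_{\hat g}$, and
\[
w\,\partial_\nu(u-w)-(u-w)\,\partial_\nu w=(a-s)\beta r^n+o(r^n).
\]
Letting $\varepsilon\to0$ gives $\int_Xw(\Delta_+u+asu)\,dv_{g_+}=-2\gamma\int_M\beta\,dv_{\hat g}$. By \eqref{Lu}, this is \eqref{identity}.

The right side of \eqref{identity} is nonnegative, because $w>0$, $\Theta>0$ and $D\ge0$. Taking $\phi=1$ in the definition of $Y_{2\gamma}$ therefore gives
\[
Y_{2\gamma}(M,[\hat g])\le\frac{a\int_MQ_{2\gamma}\,dv_{\hat g}}{\Vol^{1-\frac{2\gamma}{n}}}\le a\,k^{2\gamma}Q^{\mathbb S}_{2\gamma}\,\Vol^{\frac{2\gamma}{n}},
\]
which is \eqref{bound} by \eqref{sphere}.

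If equality holds, then $D\equiv0$ by \eqref{identity}. So $\Delta_+V=(n+1)V$, and \eqref{bochner} with $h=0$ gives $\nabla^2V=Vg_+$. We finish with the classical argument for this equation \cite{Ta}. As $V\to\infty$ at $M$, it has a minimum point $p$. There $V^2=k^2$ and $V>-k$, so $V(p)=k>0$. Along each unit speed geodesic from $p$ we have $V''=V$, hence $V=k\cosh t$. It follows that $V=k\cosh d(p,\cdot)$ and that every such geodesic is minimizing for all time, so $\exp_p$ is a diffeomorphism. In polar coordinates the Hessian equation reads $\nabla^2t=\coth t\,(g_+-dt^2)$, which integrates to $g_+=dt^2+\sinh^2t\,g_{\mathbb S}$.
\end{proof}

\begin{remark}
The pointwise bound $Q_{2\gamma}\le k^{2\gamma}Q^{\mathbb S}_{2\gamma}$ of \cite{Z2} is not needed here, but it follows at once. By \eqref{Lu}, the function $Z=d_\gamma(u/w-1)$ satisfies $\mathrm{div}(w^2\nabla Z)\le0$. It tends to $0$ at $M$, so $Z\ge0$, and \eqref{diff} gives $d_\gamma\beta\ge0$.
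\end{remark}

\section{$Y_1(M,[\hat g])$ vs. $Y_{2\gamma}(M,[\hat g])$}\label{sec.y1}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\hat g$ attain $Y_1(M,[\hat g])$. By the Euler-Lagrange equation $Q_1$ is a constant $k$, and by \eqref{sphere}
\begin{equation}\label{Y1}
\frac{Y_1(M,[\hat g])}{Y_1(\Sn,[g_{\mathbb S}])}=k\left(\frac{\Vol}{|\Sn|}\right)^{\frac1n}.
\end{equation}
In particular $k\ge0$. The spectral hypothesis implies that of Proposition \ref{prop}, and it makes $w_{(n+1)/2}$ positive. Set
\[
W=\big(w_{(n+1)/2}\big)^{-\frac{2}{n-1}},\qquad V=W-k>-k,\qquad h=\frac{D}{2W}.
\]
We check the three conditions in \eqref{hyp}.

In terms of $W$, equation \eqref{poisson} reads $\Delta_+W=\frac{n+1}{2}\big(W+|\nabla W|^2/W\big)$. Since $|\nabla W|^2=W(V-k)-D$, this becomes $\Delta_+V=(n+1)(V-h)$, which is the first condition.

Since $d_{1/2}=-1$, the expansion \eqref{expw} of $w_{(n+1)/2}$ gives $W=\frac1r+k+O(r)$. Thus $V=\frac1r+O(r)$, which implies the second condition because $\gamma<1$. It also shows that $D=O(1)$, so $h\to0$ at $M$.

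Finally, inserting $\frac12D=Wh$ into \eqref{bochner} gives
\[
W\Delta_+h-(n-1)\langle\nabla V,\nabla h\rangle=-\big|\nabla^2V-(V-h)g_+\big|^2\le0 .
\]
By the maximum principle $h\ge0$, that is, $D\ge0$. The theorem now follows from Proposition \ref{prop} and \eqref{Y1}.
\end{proof}

\section{$Y_2(M,[\hat g])$ vs. $Y_{2\gamma}(M,[\hat g])$}\label{sec.y2}

\begin{proof}[Proof of Theorem \ref{thm2}]
The hypothesis $Y_2(M,[\hat g])\ge0$ implies that $\lambda_1(-\Delta_+)=\frac{n^2}{4}$ \cite{Le} and that $M$ is connected \cite{WY,CG}. By the solution of the Yamabe problem (see \cite{LP}), $Y_2(M,[\hat g])$ is attained by a smooth representative $\hat g$. Then $\hat J=\frac n2k^2$ for a constant $k\ge0$, and by \eqref{sphere}
\begin{equation}\label{Y2}
\frac{Y_2(M,[\hat g])}{Y_2(\Sn,[g_{\mathbb S}])}=k^2\left(\frac{\Vol}{|\Sn|}\right)^{\frac2n}.
\end{equation}
Take $V=w_{n+1}>0$. Then $\Delta_+V=(n+1)V$, which is the first condition in \eqref{hyp}. By \eqref{expV} we have $V=\frac1r+\frac{k^2r}{4}+O(r^3)$, which implies the second condition because $\gamma<2$. It also shows that
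\[
D=\Big(\frac1r+\frac{k^2r}{4}\Big)^2-k^2-\Big(\frac1r-\frac{k^2r}{4}\Big)^2+O(r^2)=O(r^2).
\]
By \eqref{bochner} with $h=0$, the function $D$ is superharmonic, so $D\ge0$ by the maximum principle. The theorem now follows from Proposition \ref{prop} and \eqref{Y2}.
\end{proof}

\end{document}
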